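# Phase coexistence and exact order parameters of the lens elliptic lattice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lens elliptic gamma function solution of the star-triangle relation defines a lattice model with one circle-valued and one integer-valued spin per site. It depends on a positive integer $r$. It is proved that at low temperature this model has $\lfloor r/2\rfloor+1$ coexisting phases, and the distribution of a spin is found in closed form in each of them. The phases are labelled by integrable $\widehat{sl}_2$ modules of level $r$, and the local probabilities are given by the weight multiplicities of these modules. For $r=2$ the magnetisation is Yang's product for the Ising model. For $r=\infty$ there are infinitely many phases. No analyticity or corner transfer matrix hypothesis is assumed.

## 1 Introduction

A solution of the star-triangle relation is the first step in solving a lattice model. The next steps are to find the free energy, the phases and the order parameters. For the Ising model the order parameter is due to Yang [1]. For many models with discrete spins it has been obtained from Baxter's corner transfer matrices [2], and the answers involve modular forms and characters of affine Lie algebras [3, 4, 5].

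Kels [6] proved a star-triangle relation for weights built from the lens elliptic gamma function. These weights come from Yamazaki's gauge theory construction [7], and for $r=1$ they give the master solution of Bazhanov and Sergeev [8]. Later work has dealt with further integral identities [9], with degenerations [10, 11], and with the free energy under an analyticity assumption [12]; see the review [13]. To my knowledge, neither the phases of the lens model nor any of its order parameters has been determined.

In Section 2 the integer spin is shown to order at low temperature. It behaves as the height of a solid-on-solid surface between two walls. Fluctuations would normally select a central height, but here every height gives a stable phase, throughout an open region of parameters. The complete one-spin distribution is then given in each phase.

The proof occupies Appendices A–C. Its framework is Baxter's: $Z$-invariance [14], corner transfer matrices [2], and the functional relations of the inversion method [15]. The usual assumption that the corner transfer matrices have a limit with integer spectrum is replaced by a congruence modulo primes. A Pirogov–Sinai argument [16, 17] then turns the resulting power series identities into statements about Gibbs measures.

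The theorem covers the region where $\alpha$ and $\eta-\alpha$ exceed an absolute constant. I have not proved it up to the critical point, and I do not claim that the model has no other Gibbs measures.

### 1.1 Solvable square lattice model

Let $\mathsf p,\mathsf q$ be the nomes of [6], $\eta$ the crossing parameter and $\alpha$ the spectral parameter. Put
$$
p=\mathsf p^2,\quad q=\mathsf q^2,\quad \xi=\mathsf p\mathsf q=e^{-2\eta},\quad x=\xi^2,\quad a=e^{-2\alpha},\quad \bar a=\xi/a .
$$
A bar always denotes the map $c\mapsto\xi/c$. The notation
$$
(w_1,\dots,w_n;p)=\prod_{i=1}^n\prod_{j\ge0}(1-w_ip^j),\qquad \theta(w;p)=(w,p/w;p)
$$
is used. For an integer combination of monomials $u$, write $\Omega[\sum n_uu]=\prod(1-u)^{-n_u}$.

A spin is a pair $\sigma=(z,m)$ with $|z|=1$ and $m\in\{0,\dots,M\}$, where $M=\lfloor r/2\rfloor$. The continuous spin $\varphi\in[0,\pi)$ of [6] is given by $z=e^{-2\mathsf i\varphi}$. The integer $m$ is called the *height*, and it is a *wall height* if $2m\equiv0 \pmod r$. Set $\varepsilon_m=\frac12$ at wall heights and $\varepsilon_m=1$ otherwise. Define
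$$
F_j=\sum_{k,l\ge0,\ k-l\equiv j\ (r)}p^kq^l ,
$$
$$
W_a(\sigma,\sigma')=a^{|m-m'|}\,\Omega\Big[(\bar a-\xi a)\sum_{s,s'=\pm1}z^sz'^{s'}F_{sm+s'm'}-(\bar a^2-\xi^2a^2)\frac{F_0}{1+x}\Big],\tag{1.1}
$$
$$
d\nu(\sigma)=\varepsilon_m\,(p^r;p^r)(q^r;q^r)\,\theta(p^{2m}z^2;p^r)\,\theta(q^{2m}z^{-2};q^r)\,\frac{dz}{2\pi\mathsf iz}.\tag{1.2}
$$
Integration against $d\nu$ includes the sum over $m$. By the triple product identity, the mass of the height $m$ is
$$
\nu_m=\varepsilon_m\sum_{n\in\mathbb Z}x^{2mn+rn(n-1)/2}=1+O(x).\tag{1.3}
$$

These are the weights of [6] up to a gauge transformation. Indeed, the lens elliptic gamma function is
$$
\Phi_{r,j}(u)=\Omega[wF_j-xw^{-1}F_{-j}],\qquad w=\xi e^{-2\mathsf iu},
$$
and the last term of (1.1) gives the normalisation $\kappa(\alpha)^{-1}$. Put $d(j)=|j|-j^2/r$ for $|j|\le r$. Then
$$
d(m-m')+d(m+m')=|m-m'|+\tfrac12\big(d(2m)+d(2m')\big),
$$
so the edge and site weights of [6] are
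$$
\mathcal W_\alpha=a^{(d(2m)+d(2m'))/2}\,W_a,\qquad \mathcal S\,d\varphi=\xi^{-d(2m)}d\nu .
$$
The extra powers cancel at every internal site of the square lattice. They also cancel in the star-triangle relation proved in [6], which becomes
$$
\int d\nu(\sigma_0)\prod_{i=1}^3W_{\bar a_i}(\sigma_i,\sigma_0)=W_{a_1}(\sigma_2,\sigma_3)\,W_{a_2}(\sigma_1,\sigma_3)\,W_{a_3}(\sigma_1,\sigma_2),\qquad a_1a_2a_3=\xi.\tag{1.4}
$$

The model has the weight $W_a$ on horizontal edges, $W_{\bar a}$ on vertical edges, and the measure $d\nu$ at each site. In the physical regime $\mathsf p=\mathsf q^*$, $0<\alpha<\eta$, the edge weights and the measure are positive.

## 2 Coexisting phases and local spin probabilities

Fix $b\in\{0,\dots,M\}$, and put
$$
e(\mu)=(\mu-b)\Big(\frac{2(\mu+b+1)}{r+2}-1\Big),\qquad
N_b(w;y)=\sum_{\mu\equiv b}y^{e(\mu)}w^\mu-\sum_{\mu\equiv-b-1}y^{e(\mu)}w^\mu .
$$
The sums run over integers $\mu$, and the congruences are modulo $r+2$. For $|y|<|w|<|y|^{-1}$, define $\chi_{b,\mu}$ by
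$$
\chi_b(w;y)=\frac{N_b(w;y)}{(y^2,\,yw,\,y/w;\,y^2)}=\sum_{\mu\in\mathbb Z}\chi_{b,\mu}(y)\,w^\mu .\tag{2.1}
$$
By the Weyl–Kac formula [18], this is the character of the integrable $\widehat{sl}_2$ module with highest weight $(r-2b)\Lambda_0+2b\Lambda_1$. The variable $y$ counts the principal degree, and $w$ counts half the $sl_2$ weight. Thus $\chi_{b,\mu}$ is a level $r$ string function, up to a power of $y$. The triple product identity gives
$$
\chi_b(1;y)=\frac{(y^{2b+1},y^{r+1-2b},y^{r+2};y^{r+2})}{(y^2,y,y;y^2)} .
$$

**Theorem.** *There is an absolute constant $\alpha_0$ with the following property. Let $r\ge1$, $\mathsf p=\mathsf q^*$ and $\alpha_0\le\alpha\le\eta-\alpha_0$. For each $b=0,1,\dots,\lfloor r/2\rfloor$, the model has a translation invariant Gibbs measure $P_b$ with exponentially decaying truncated correlations. It is a limit of finite lattices with boundary height $b$. These measures are distinct, and the distribution of a single spin under $P_b$ is*
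$$
dP_b(z,m)=\frac{\chi_{b,m}(x)}{\chi_b(1;x)}\;d\nu(z,m).\tag{2.2}
$$

In particular, the distribution does not depend on $\alpha$. Given the height, the distribution of $z$ is the same in all phases.

The law of the height has a simple description. Weight multiplicities are invariant under the affine Weyl group [18]. This means that $y^{\mu-2\mu^2/r}\chi_{b,\mu}(y)$ is invariant under $\mu\mapsto-\mu$ and $\mu\mapsto\mu+r$. The terms $n=2k$ and $n=1-2k$ of (1.3) therefore correspond to $\mu=m+rk$ and $\mu=-m+rk$, and
$$
\nu_m\,\chi_{b,m}(x)=\sum_{\mu\equiv\pm m\ (r)}\chi_{b,\mu}(x).\tag{2.3}
$$
At a wall height the two progressions coincide, which accounts for $\varepsilon_m$. Summing (2.3) over $m$ shows that (2.2) has total mass one.

Thus the height can be sampled as follows. Choose a weight basis vector of the module with probability proportional to $x^{\text{degree}}$, and fold its weight $\mu$ into $\{0,\dots,M\}$. Equivalently,
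$$
\Big\langle\cos\frac{2\pi km}{r}\Big\rangle_b=\operatorname{Re}\frac{\chi_b(e^{2\pi\mathsf ik/r};x)}{\chi_b(1;x)},\qquad k\in\mathbb Z.\tag{2.4}
$$
Since $\chi_{b,b}(x)\ge1$ and $\chi_b(1;x)=1+O(x)$, the height equals $b$ with probability $1-O(x)$. This shows that the measures are distinct.

### 2.1 Even $r$ and the Ising magnetisation

For even $r$, the case $k=r/2$ of (2.4) is a product:
$$
\langle(-1)^m\rangle_b=(-1)^b\,\frac{(x;x^2)^2}{(-x;x^2)^2}\;\frac{(-x^{2b+1},-x^{r+1-2b};x^{r+2})}{(x^{2b+1},x^{r+1-2b};x^{r+2})}.
$$
For $r=2$ it reduces to
$$
\langle(-1)^m\rangle_b=(-1)^b\prod_{n\ge1}\frac{1-x^{2n-1}}{1+x^{2n-1}} .
$$
This is the product form of Yang's magnetisation [1, 2], although here the two-valued spin interacts with a continuous one.

### 2.2 Limit: $r\to\infty$

As $r\to\infty$ the weights tend to those of the second model of [6], with $(z,m)$ identified with $(z^{-1},-m)$. Each contour weight of Appendix C has a limit, and the bounds there are uniform in $r$. The cluster expansions therefore converge term by term, and the theorem passes to the limit. This model has a phase for every integer $b\ge0$. Formula (2.2) holds for it with
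$$
\chi_b(w;x)=\frac{w^b-x^{2b+1}w^{-b-1}}{(x^2,\,xw,\,x/w;\,x^2)} .
$$

## 3 Conclusion

At low temperature the lens elliptic model has $\lfloor r/2\rfloor+1$ coexisting phases, with the one-spin distributions (2.2). The order $r$ of the fundamental group of the lens space appears in the lattice model as the level of $\widehat{sl}_2$. The same level occurs in the coset theories associated with $SU(2)$ instantons on $\mathbb C^2/\mathbb Z_r$ [19, 20].

The right side of (2.2) is a probability distribution for every $0<x<1$, and I conjecture that the theorem holds in the whole physical regime. I also expect the $SU(N)$ models of [7] to be described in the same way by level $r$ string functions of $\widehat{sl}_N$. Neither statement is proved here.

## Appendix A. Proof of (2.2) as a formal series

### A.1 Locality

A *rhombic graph* is a disc tiled by finitely many rhombi, whose vertices are alternately sites and dual vertices. Each rhombus has a parameter $c$ at two opposite corners and $\bar c$ at the other two. Its two sites are joined by an edge, whose weight is $W$ with the parameter at those corners. Boundary spins are fixed to $\sigma_b=(1,b)$, and internal spins are integrated against $d\nu$. Relation (1.4) says that the partition function $Z$ is unchanged when three rhombi filling a hexagon are flipped.

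A *track* is a maximal chain of rhombi glued along opposite sides, that is, a rapidity line. In all graphs used below every track ends on the boundary. The edges of a track then form a path between boundary sites.

Expand all weights in $\mathsf p$, $\mathsf q$ and the corner parameters, and let $\mathfrak m$ be the ideal that these generate. The coefficients are Laurent polynomials in the $z$ variables over $\mathbb Z[\frac12]$, and integration extracts constant terms. Modulo $\mathfrak m$ one has $W_c\equiv\delta_{mm'}$ and $\nu_m\equiv1$.

Write $W_c=\delta_{mb}\delta_{m'b}+U$ on each edge. A *polymer* is a connected set $\gamma$ of edges. Its weight is the integral of $\prod_\gamma U$ over its internal sites against $d\nu/\nu_b$, with the restriction $m=b$ at any site that has an edge outside $\gamma$. Up to a power of $\nu_b$, $Z$ is the partition function of a gas of vertex-disjoint polymers.

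**Lemma 1.** *The weight of a polymer that meets $n$ tracks lies in $\mathfrak m^{\lceil n/2\rceil}$.*

*Proof.* Fix the heights, and take an edge of $\gamma$ on a given track. If both its heights are $b$, then $U\in\mathfrak m$ on this edge. Otherwise, follow the track from an end of the edge whose height differs from $b$. All edges at sites of height different from $b$ belong to $\gamma$, and the track ends at height $b$. So the track contains an edge of $\gamma$ with $m\ne m'$, and $U\in\mathfrak m$ there. Each edge lies on at most two tracks. ∎

Hence the cluster expansion of $\log Z$ holds as a formal series, and a cluster meeting $n$ tracks lies in $\mathfrak m^{\lceil n/2\rceil}$. Consider the joint law of some given spins, or a ratio of partition functions in which these spins are fixed. Only clusters connected to the given spins contribute. Modulo $\mathfrak m^n$, such a quantity depends only on the part of the graph that can be reached from these spins by paths meeting fewer than $2n$ tracks. This property is called *locality*.

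### A.2 Cones

The *cone* with parameters $c_1,\dots,c_k$, where $k\ge3$, consists of $k$ wedges glued cyclically along rays from a common apex. Wedge $i$ is an $L\times L$ array of equal rhombi, with parameter $c_i$ at the apex. The apex may be a site or a dual vertex. Around any of its vertices, the square lattice is the cone $(a,\bar a,a,\bar a)$.

Two kinds of quantity will be considered. The first is the joint law of some spins on the rhombi touching the apex. The second, when the apex is a site, is
$$
G(\sigma)=Z(\sigma)/Z(\sigma_b),
$$
where $Z(\sigma)$ has the apex spin fixed to $\sigma$. A path from the rhombi at the apex to the boundary meets at least $L-2$ tracks. By locality both quantities have limits as $L\to\infty$, and these limits are meant from now on.

Call a sequence of consecutive wedges a *run* if its interior contains no observed spin, the apex excepted.

**Lemma 2.** *Each of these quantities depends on the wedges of a run only through the product $y$ of their parameters, and not on their number. It is a power series in $y$.*

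*Proof.* Suppose $k\ge4$, and let $c_1,c_2$ be adjacent wedges of a run. At the end of their common ray, attach an $L\times L$ array with corner parameter $c_1c_2$. The three arrays tile a hexagon like the walls of an empty box. Filling the box takes $L^3$ flips, and moves the array $c_1c_2$ to the apex. No flip removes an observed spin. By locality, the cones $(c_1,c_2,c_3,\dots)$ and $(c_1c_2,c_3,\dots)$ give the same series.

Substitute $\bar c_i=\xi/c_i$, and regard the series as a Laurent series in the $c_i$. By the previous paragraph, a monomial $\prod c_i^{n_i}$ occurs only if the $n_i$ have a common value $n$ along the run. Its coefficient does not depend on the number $j$ of wedges in the run. If $n<0$, that coefficient is divisible by $\xi^{j|n|}$. Since $j$ is arbitrary, it vanishes. ∎

### A.3 The one-spin function

By Lemma 2,
$$
G(\sigma)=G(\sigma;y)=\sum_{n\ge0}g_ny^n,\qquad y=c_1\cdots c_k,
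$$
where, for fixed $m$, the $g_n$ lie in $\mathbb Z[\frac12][z^{\pm1}][[\mathsf p,\mathsf q]]$.

**Lemma 3.** *The coefficients $g_n$ do not depend on $z$, $\mathsf p$ or $\mathsf q$.*

*Proof.* Take $k$ equal wedges with parameter $c$, and keep $L$ finite. Then $Z(\sigma)=\operatorname{Tr}T_\sigma^k$. Here $T_\sigma$ is the corner transfer matrix, whose kernel is the partition function of one wedge as a function of the spins on its two rays. Modulo any power of $\mathfrak m$ this kernel is a Laurent polynomial, so $T_\sigma$ is represented by a finite matrix.

For a square matrix $B$ over a commutative ring and a prime $\ell$, one has $\operatorname{Tr}B^\ell\equiv(\operatorname{Tr}B)^\ell \pmod\ell$. Apply this with $\ell$ odd to $B=T_\sigma^3$ and to $B=T_{\sigma_b}^3$. The trace of the latter is congruent to $1$ modulo $\mathfrak m$, and so is invertible. Divide the two congruences and let $L\to\infty$. The result is
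$$
G(\sigma;c^{3\ell})\equiv G(\sigma;c^3)^\ell\pmod\ell .
$$
Comparing coefficients of $c^{3\ell n}$ gives $g_n\equiv g_n^\ell\pmod \ell$.

The ring $\mathbb F_\ell[z^{\pm1}][[\mathsf p,\mathsf q]]$ is an integral domain, so $g_n$ reduces to an element of $\mathbb F_\ell$. Every non-constant coefficient of $g_n$ is therefore divisible by all odd primes, and is zero. ∎

It now suffices to evaluate $G$ at $\mathsf p=\mathsf q=0$, with equal wedges and $\bar c=0$. The weights become
$$
W_c=c^{|m-m'|},\qquad W_{\bar c}=\delta_{mm'}\times
\begin{cases}\sum_{l\ge0}c^l\,\mathrm{ch}_l(z)\,\mathrm{ch}_l(z')&\text{at wall heights},\\[2pt] \sum_{l\in\mathbb Z}c^{|l|}(z/z')^l&\text{otherwise},\end{cases}
$$
where $\mathrm{ch}_l$ is the $SU(2)$ character of dimension $l+1$. In these two cases $d\nu$ becomes the Haar measure on classes of $SU(2)$ and on $U(1)$ respectively.

The sites at distance $2j<L$ from the apex form a ring with $2jk$ edges of weight $W_{\bar c}$. The height on this ring is therefore a constant $m_j$. With $y=c^k$, the integral over the ring is $1/(1-y^{2j})$ at a wall height and $(1+y^{2j})/(1-y^{2j})$ otherwise. Rings $j-1$ and $j$ are joined by $(2j-1)k$ edges of weight $W_c$, ring $0$ being the apex. Sites at distance at least $L$ have height $b$, and contribute a factor independent of $\sigma$.

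Consequently $G(\sigma;y)=X_m(y)/X_b(y)$, where
$$
X_m(y)=\sum_{m_1,m_2,\dots}\ \prod_{j\ge1}y^{(2j-1)|m_j-m_{j-1}|}\,h_j(m_j),\qquad m_0=m.\tag{A.1}
$$
The sum is over sequences in $\{0,\dots,M\}$ that are eventually equal to $b$. The factor $h_j$ is $1/(1+y^{2j})$ at wall heights and $1$ otherwise.

Appendix B shows that $X_m(y)$ equals $\chi_{b,m}(y)$ up to a factor independent of $m$. The square lattice has $y=a\bar aa\bar a=x$, and its one-spin law is $G\,d\nu/\!\int G\,d\nu$. Together with (2.3), this proves (2.2) as an identity of formal series.

### A.4 The free energies are equal

Let $f_b$ be the limit of $\log Z$ per site on the square lattice with boundary height $b$, as a formal series. It exists by Lemma 1, and it has no constant term.

**Lemma 4.** *$f_b=0$ for every $b$.*

*Proof. Step 1: the law of an edge.* Take a cone with dual apex, and observe the first spins $\sigma,\sigma'$ on two of its rays. These rays divide the cone into two runs. By Lemma 2, the law of $(\sigma,\sigma')$ is a power series $H(y_1,y_2)$. Reflecting the cone shows that $H(y_1,y_2)=H(y_2,y_1)$. In particular, an edge with parameter $a$ in the square lattice has the law $H(\xi/a,\xi a)$, which is invariant under $a\mapsto1/a$.

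By (1.1), $\log W_a-|m-m'|\log a$ is a power series in $\xi/a$ and $\xi a$, and $\log W_a$ changes sign under $a\mapsto1/a$. Let $\partial_0=\frac12(\mathsf p\partial_{\mathsf p}+\mathsf q\partial_{\mathsf q})$, taken at fixed $a$. Using the edge law, define the Laurent series
$$
A(a)=\langle\partial_0\log W_a\rangle,\qquad B(a)=\langle a\partial_a\log W_a\rangle .
$$
They satisfy
$$
A(1/a)=-A(a),\qquad B(1/a)=B(a).\tag{A.2}
$$
Also put $S=\int G(\sigma;x)\,\partial_0(d\nu)\big/\int G(\sigma;x)\,d\nu$, where $\partial_0$ acts only on the measure.

*Step 2: the edges of a star and of a triangle.* Let $a_1a_2a_3=\xi$, and take the cone $(\bar a_1,\bar a_2,\bar a_3)$ with a site at its apex. The product of its parameters is $x$. By Lemma 2, the apex has the same function $G(\sigma;x)$ as in the square lattice, and each of its three edges has the square lattice law.

View this cone as the corner of an empty box. Replacing the star by a triangle puts one cube in the corner. The edge on the top face of this cube also has the square lattice law. To see this, complete the bottom layer of cubes by further flips, none of which removes an end of that edge. The edge then lies in a rhombus at the dual apex of a cone $(\bar a_1,\bar a_2,\bar a_3)$, and Step 1 applies. The same holds for the other two edges of the triangle.

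*Step 3: differentiating the star-triangle relation.* Extend $\partial_0$ to a derivation with $\partial a_i=t_ia_i$, where the numbers $t_i$ are arbitrary subject to $t_1+t_2+t_3=1$. Apply it to (1.4), multiply by the weights of the rest of the cone, integrate, and divide by $Z$. By Step 2,
$$
S+\sum_{i}\big[A(\bar a_i)+(1-t_i)B(\bar a_i)\big]=\sum_i\big[A(a_i)+t_iB(a_i)\big].\tag{A.3}
$$
Varying the $t_i$ shows that $B(a)+B(\bar a)$ is independent of $a$. Writing $B=\sum B_na^n$ and using (A.2), one gets $(1+\xi^n)B_n=0$ for $n\ne0$. So $B=B_0$, and (A.3) becomes
$$
S+B_0+\sum_i\big[A(\bar a_i)-A(a_i)\big]=0 .
$$
Since $a_1$ and $a_2$ are independent variables, $A(\bar a)-A(a)$ is independent of $a$. It changes sign under $a\leftrightarrow\bar a$, so it is zero. With (A.2) this gives $(1+\xi^n)A_n=0$ for all $n$. Hence $A=0$ and $S+B_0=0$.

Finally let $\partial=\partial_0+\frac12a\partial_a$. Differentiating $\log Z$ on the square lattice and using locality gives
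$$
\partial f_b=S+A(a)+A(\bar a)+\tfrac12B(a)+\tfrac12B(\bar a)=0 .
$$
The operator $\partial$ multiplies each non-constant monomial in $a,\bar a,\mathsf p,\mathsf q$ by a positive number. Therefore $f_b=0$. ∎

## Appendix B. The configuration sum (A.1)

Take $0<y<1$ and write $N(w)=N_b(w;y)$. The identities $e(-1-\mu)=e(\mu)+2\mu+1$ and $e(r+1-\mu)=e(\mu)+r+1-2\mu$ give
$$
N(y^2/w)=-\frac wy\,N(w),\qquad N\big(1/(y^2w)\big)=-(yw)^{-r-1}N(w).\tag{B.1}
$$
For $j\ge1$ put $c=y^{2j-1}$, and expand on the unit circle
$$
\Psi_j(w)=\frac{N(w)}{(cw,\,c/w;\,y^2)}=\sum_{\mu\in\mathbb Z}\psi_j(\mu)w^\mu .
$$
Since $\Psi_j=\Psi_{j+1}/((1-cw)(1-c/w))$,
$$
(1-c^2)\,\psi_j(m)=\sum_{\mu\in\mathbb Z}c^{|m-\mu|}\,\psi_{j+1}(\mu).\tag{B.2}
$$
The next step removes the terms with $\mu\notin\{0,\dots,M\}$. Let CT denote the constant term in $w$.

*The lower end.* One has
$$
\sum_{\mu\le0}c^{-\mu}\psi_{j+1}(\mu)-\frac{\psi_{j+1}(0)}{1+cy}=\frac{c}{1+cy}\,\mathrm{CT}\,\frac{(y+w)N(w)}{(cw,\,cy^2/w;\,y^2)} .
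$$
The function on the right is holomorphic for $cy^2<|w|<1/c$. By (B.1) it changes sign under $w\mapsto y^2/w$. Its constant term is therefore zero.

*The upper end, $r=2M$.* Similarly,
$$
\sum_{\mu\ge M}c^{\mu-M}\psi_{j+1}(\mu)-\frac{\psi_{j+1}(M)}{1+cy}=\frac{c}{1+cy}\,\mathrm{CT}\,\frac{w^{-M}(y+w^{-1})N(w)}{(cy^2w,\,c/w;\,y^2)}=0 ,
$$
because this function changes sign under $w\mapsto1/(y^2w)$.

*The upper end, $r=2M+1$.* The same substitution gives
$$
\sum_{\mu>M}c^{\mu-M-1}\psi_{j+1}(\mu)=\mathrm{CT}\,\frac{w^{-M-1}N(w)}{(cy^2w,\,c/w;\,y^2)}=0 .
$$

Since $cy=y^{2j}$, equation (B.2) becomes, for $0\le m\le M$,
$$
(1-y^{4j-2})\,\psi_j(m)=\sum_{m'=0}^My^{(2j-1)|m-m'|}\,h_j(m')\,\psi_{j+1}(m') .
$$
As $j\to\infty$, $\psi_j(m)$ tends to the coefficient of $w^m$ in $N$. For $0\le m\le M$ this coefficient is $\delta_{mb}$. Iterating the recursion gives
$$
X_m(y)=(y^2;y^4)\,\psi_1(m)=(y^2;y^4)\,(y^2;y^2)\,\chi_{b,m}(y),
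$$
as required.

## Appendix C. Convergence

Suppose $|a|,|\bar a|,|\mathsf p|,|\mathsf q|\le\epsilon$. In the physical regime $|\mathsf p|^2=|\mathsf q|^2=a\bar a$, so this is the hypothesis of the theorem with $\epsilon=e^{-2\alpha_0}$. Replace $(a,\mathsf p,\mathsf q)$ by $(\lambda a,\lambda\mathsf p,\lambda\mathsf q)$, where $\lambda$ is complex and $|\lambda|\le2$. All constants below are independent of $r$ and $b$.

**Contours.** On each edge write $W=\delta_{mm'}+V$. Then $V$ vanishes at $\lambda=0$, and $|V|\le(C\epsilon)^{\max(1,|m-m'|)}$. Expand the product over edges, and call an edge *marked* if it carries $V$. Call a site *bad* if it is within $\ell^\infty$ distance one of an end of a marked edge.

A *contour* $\gamma$ is an $\ell^\infty$-connected component of the bad sites, together with its heights and marked edges. Its weight $\rho(\gamma)$ is the integral of $\prod V$ over its continuous spins. A site that is not bad contributes $\nu_m$, and the height is constant on each connected set of such sites.

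A marked edge makes twelve sites bad. So $\rho(\gamma)$ vanishes at $\lambda=0$ to order at least $|\gamma|/12$, and the contours with a given exterior height satisfy
$$
\sum_{\gamma\ni0,\ |\gamma|=n}|\rho(\gamma)|\le(C\epsilon^{1/12})^n .\tag{C.1}
$$

Let $Z_b(\Lambda)$ be the sum over configurations with exterior height $b$ whose contours lie in $\Lambda$ and are not adjacent to its complement. This amounts to fixing the height to $b$, and replacing $W$ by $1$, in a boundary layer. In the bulk it has the same formal cluster expansion as the boundary condition of Appendix A.

The standard Pirogov–Sinai resummation [16, 17] writes $\nu_b^{-|\Lambda|}Z_b(\Lambda)$ as a gas of mutually non-adjacent contours of exterior height $b$, with weights
$$
K_b(\gamma)=\rho(\gamma)\,\nu_b^{-|\gamma|}\prod_m\frac{Z_m(\mathrm{Int}_m\gamma)}{Z_b(\mathrm{Int}_m\gamma)} .
$$
Here $\mathrm{Int}_m\gamma$ is the union of the holes of $\gamma$ that have height $m$. The aim is to prove, for all $b$ and $\gamma$, that
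$$
|K_b(\gamma)|\le e^{20|\gamma|}\,|\rho(\gamma)| .\tag{C.2}
$$

**Truncated free energies.** Suppose (C.2) holds on some disc in $\lambda$ for all contours of diameter less than $n$. Let $f_b^n$ be the free energy per site, including $\log\nu_b$, of the gas restricted to these contours. For small $\epsilon$, (C.1) and the cluster expansion [21, 17] give the following on that disc.

1. $f_b^n$ is holomorphic, and $|f_b^n|\le\delta(\epsilon)$, where $\delta(\epsilon)\to0$ as $\epsilon\to0$.
2. $\big|\log Z_b(\Lambda)-|\Lambda|f_b^n\big|\le|\partial\Lambda|$, if all contours that fit in $\Lambda$ have diameter less than $n$.
3. $|f_b^n-f_b^{n'}|\le e^{-n'}$ for $n'<n$.

A contour of diameter $n$ has at most $n|\gamma|$ interior sites, and at most $8|\gamma|$ of them are adjacent to it. By (2), the bound (C.2) therefore extends to diameter $n$ wherever
$$
|f_m^n|\le1/n\quad\text{for all }m.\tag{C.3}
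$$

Lemma 4 supplies one further fact. As a formal series, the unrestricted gas has free energy $f_b=0$. Each omitted weight $K_b(\gamma)$ vanishes at $\lambda=0$ to order at least $n/12$. Hence $f_b^n$ also vanishes there to order at least $n/12$.

**Induction on the scale.** Put
$$
n_k=2^kn_0,\qquad R_0=2,\qquad R_{k+1}=R_k\exp(-n_k^{-1/2}).
$$
Choose $n_0$ so large that $\lim R_k>1$ and
$$
e^{-\sqrt n/12}+e^{-n}\le\frac1{2n}\qquad\text{for all }n\ge n_0 .
$$
Then choose $\epsilon$ so small that $\delta(\epsilon)\le1/n_0$. By (1) and (C.3), the bound (C.2) holds for diameters less than $n_0$ on $|\lambda|\le R_0$.

Suppose it holds for diameters less than $n_k$ on $|\lambda|\le R_k$. The Schwarz lemma gives
$$
|f_b^{n_k}|\le(R_{k+1}/R_k)^{n_k/12}=e^{-\sqrt{n_k}/12}\qquad\text{for }|\lambda|\le R_{k+1}.
$$
On this smaller disc take $n=n_k,\dots,2n_k-1$ in turn. By (3),
$$
|f_b^n|\le e^{-\sqrt{n_k}/12}+e^{-n_k}\le1/n .
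$$
This is (C.3), so (C.2) extends to diameter $n$. By induction, (C.2) holds for all contours and all $b$ on a disc of radius greater than one.

**Completion of the proof.** The cluster expansion now converges in every phase [17, 21]. Local expectations have translation invariant limits as $\Lambda\uparrow\mathbb Z^2$, and truncated correlations decay exponentially. The limits are holomorphic in $\lambda$. Their Taylor series are the limits of the finite-volume Taylor series, which are the formal series of Appendix A. The right side of (2.2) is also holomorphic in $\lambda$, so (2.2) holds at $\lambda=1$.

In the physical regime the finite-volume measures are positive, and satisfy the Gibbs condition away from the boundary layer. Their limit is therefore a Gibbs measure $P_b$. This proves the theorem. ∎
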